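\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{obser}{Observation}[section]
\newenvironment{proof}{\noindent {\bf Proof. }}{\hfill $\Box$ \newline\par}
\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title{How hard is time-optimal speed planning under jerk constraints?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum-time traversal of a given path under bounds on velocity, acceleration and jerk. Without jerk bounds this is a convex problem. We prove that with them it is NP-hard, already for a machine with two axes and constant bounds that follows a cubic spline in continuous time. We also prove NP-hardness of the discretized vehicle problem of Consolini and Locatelli with position-dependent bounds. For both problems the set of optimal speed profiles can be disconnected. Hence, with no complexity assumption, neither has an exact convex reformulation of any size. On the positive side, we give a fully polynomial time approximation scheme for the discretized problem with any number of axes. It returns a profile that satisfies all constraints exactly, and whose travel time is within a factor $1+\varepsilon$ of the global optimum, in time polynomial in the input length and $1/\varepsilon$. The dependence on $1/\varepsilon$ cannot be made polylogarithmic unless P${}={}$NP.
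\end{abstract}

\section{Introduction}

Consider a vehicle, a manipulator or a machine tool that has to travel along a given path, from rest to rest, as quickly as its actuators allow. If only velocities and accelerations are bounded, the task is well understood. It is a convex problem in the squared speed~\cite{Ver}, and its usual discretizations can be solved in linear time under mild assumptions~\cite{CLMNV,PP18}. Real machines also need bounds on the jerk, and these are nonconvex in the squared speed. Pham and Pham~\cite{PP17} described the resulting problem as largely open, and noted that no convex formulation was known.

Consolini and Locatelli~\cite{CL} asked whether the nonconvexity is only apparent. For a vehicle with constant bounds on tangential acceleration and jerk, they found a convex relaxation, proved it exact under a condition on the speed limit, and conjectured that it is always exact. They also observed that it can fail when the bounds depend on the position, and they named manipulators as the next case to study. This leaves open whether some other formulation makes these problems convex and, more basically, whether their global optimum can be computed efficiently. We answer these two questions. The conjecture itself concerns a narrower class of instances and is not addressed here.

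\section{Problem description}

All data are rational numbers written in binary. Let $\gamma:[0,s_f]\to\Real^d$ be a $C^2$ piecewise cubic path with $\gamma'\neq0$. Let $V_j,A_j,J_j>0$ be the bounds of axis $j$.

\begin{prob}[Continuous version]\label{prob:cont}
Minimize $T$ over the nondecreasing functions $s:[0,T]\to[0,s_f]$ with Lipschitz second derivative such that $s(0)=0$, $s(T)=s_f$, $\dot s(0)=\dot s(T)=0$, and $q(t)=\gamma(s(t))$ satisfies, almost everywhere,
\[
|\dot q_j|\le V_j,\qquad |\ddot q_j|\le A_j,\qquad |\dddot q_j|\le J_j,\qquad j=1,\dots,d.
\]
\end{prob}

The \emph{profile} of a motion is $w=\dot s^2$, seen as a function of $s$. We have $w'=2\ddot s$ and $w''=2\dddot s/\dot s$, and the time spent moving is $\int w^{-1/2}ds$. The constraints read
\[
\gamma_j'^2w\le V_j^2,\qquad
\left|\tfrac12\gamma_j'w'+\gamma_j''w\right|\le A_j,\qquad
\left|\tfrac12\gamma_j'w''+\tfrac32\gamma_j''w'+\gamma_j'''w\right|\sqrt w\le J_j .
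\]
Finite differences on a grid of $n$ points, uniform or not, give a problem of the following type. Here $h_i,w_i^{\max}>0$, and $\mathcal A_i,\mathcal J_i$ are arbitrary finite sets of linear forms.

\begin{prob}[Discretized version]\label{prob:disc}
\[
\begin{array}{lll}
\min_w & f(w)=\sum_{i=2}^{n-1}h_i/\sqrt{w_i}\\[4pt]
& w_1=w_n=0,\quad 0<w_i\le w_i^{\max} & i=2,\dots,n-1\\[4pt]
& \ell(w_i,w_{i+1})\le1 & \ell\in\mathcal A_i,\ i=1,\dots,n-1\\[4pt]
& |Q(w_{i-1},w_i,w_{i+1})|\sqrt{w_i}\le1 & Q\in\mathcal J_i,\ i=2,\dots,n-1.
\end{array}
\]
\end{prob}

The vehicle problem with variable bounds studied in~\cite{CL} is a special case.

\begin{prob}[Vehicle with variable bounds]\label{prob:veh}
Solve Problem~\ref{prob:disc} with $h_i=1$ and with the acceleration and jerk constraints
\[
|w_{i+1}-w_i|\le A_i,\qquad |w_{i-1}-2w_i+w_{i+1}|\sqrt{w_i}\le J_i ,
\]
where $A_i,J_i>0$.
\end{prob}

\subsection{Main results}

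We prove the following.
\begin{itemize}
\item Problem~\ref{prob:veh}, and hence Problem~\ref{prob:disc}, is NP-hard (Proposition~\ref{prop:veh}).
\item Problem~\ref{prob:cont} is NP-hard for $d=2$ (Proposition~\ref{prop:cont}). So hardness requires neither a discretization nor bounds that vary along the path.
\item These problems can have exponentially many local minima and a disconnected set of global minima. No convex relaxation, lifting or change of variables is exact for them (Corollary~\ref{cor:noconvex}).
\item Problem~\ref{prob:disc} has a fully polynomial time approximation scheme, whose output is exactly feasible (Proposition~\ref{prop:fptas}).
\end{itemize}
The first and last items together determine the complexity of the discretized problem: like the knapsack problem, it is hard to solve exactly and easy to approximate. We do not claim an approximation scheme for Problem~\ref{prob:cont}.

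\subsection{Comparison with existing literature}

Most methods for jerk constraints are local. Sequential convex programming is used in~\cite{Deb,CLM}, and numerical integration in~\cite{PP17}. The recent dual dynamic programming method of~\cite{WYHL} reaches a global optimum in the convex case, and converges to Karush--Kuhn--Tucker points when jerk is bounded. Dynamic programming on a state grid~\cite{SM,KGM} searches globally, but we know of no polynomial bound on the grid size needed for a given accuracy. The relaxation of~\cite{CL} certifies a global optimum whenever it is exact. A single axis with constant bounds is solved in~\cite{WHJ}, where local solvers are also reported to stop at nonglobal solutions. To our knowledge, no hardness result and no fully polynomial scheme were known for jerk-limited motion along a fixed path.

Minimum-time planning is known to be NP-hard when the path must also be chosen, among obstacles~\cite{DXCR} or in a graph~\cite{ACLL}. In our setting the only unknown is the speed.

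Our reductions follow the classical idea of encoding a subset-sum condition in a concave quadratic function on a box~\cite{Sah}. The work lies in producing such a function from jerk constraints. The approximation scheme trims the states of a dynamic program, as in~\cite{IK,Woe}. Its new ingredient is Lemma~\ref{lem:helly}, which identifies a notion of error that is not amplified from one stage to the next. General results for problems of bounded treewidth~\cite{BM} allow a constraint to be violated by $\varepsilon$ times the norm of its coefficients. This is too coarse here, because the terms of a jerk constraint can be very large and nearly cancel.

\section{Hardness under variable acceleration and jerk bounds}\label{sec:veh}

Both reductions start from the NP-complete problem \textsc{Partition}~\cite{Karp}: given positive integers $a_1,\dots,a_m$, decide whether some $\sigma\in\{-1,1\}^m$ satisfies $\sum_ka_k\sigma_k=0$. We call such a $\sigma$ \emph{balanced}.

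Let $S=\sum_ka_k$. After multiplying all $a_k$ by a constant, we may assume that $S$ exceeds any given absolute constant. We set
\[
\delta=S^{-N},
\]
where $N$ is a large absolute constant. The symbol $O(X)$ hides an absolute constant, and $O^*(X)$ means $O(S^cX)$ for an absolute constant $c$. These constants do not depend on $N$, which is fixed last. In particular, each of the finitely many error terms $O^*(\delta^{1/2})$ below may be assumed smaller than $S^{-6}$.

\begin{obser}\label{obs:round}
If $\xi\in\Real^m$ satisfies $\left|\sum_ka_k\xi_k\right|+\sum_ka_k\big|1-|\xi_k|\big|<1$, then no $\xi_k$ is zero and the signs of the $\xi_k$ are balanced.
\end{obser}
\begin{proof}
If $\xi_k=0$, the second sum is at least $1$. Otherwise $\sum_ka_k\,\mathrm{sgn}\,\xi_k$ is an integer of absolute value less than $1$.
\end{proof}

\begin{prop}\label{prop:veh}
It is NP-hard to decide whether an instance of Problem~\ref{prob:veh} has a feasible $w$ with $f(w)$ at most a given rational number.
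\end{prop}
\begin{proof}
Let $n=20m$. We divide the points $2,\dots,n-1$ into $m$ \emph{blocks} of $18$ consecutive points, separated by $m-1$ \emph{dips} of $2$ points. The \emph{reference value} of $w_i$ is $9$ in a block and $1$ in a dip. The reference profile has cost $f_0=8m-2$. The data are as follows.
\begin{itemize}
\item In block $k$, $A_i=\delta a_k$ on the $17$ inner steps and $J_i=\delta^3$ at the $16$ inner points.
\item In a dip, $A_i=\delta^3$ on the inner step and $J_i=8$ at both points.
\item All other $A_i$ and $J_i$ equal $100$.
\item $w_i^{\max}$ is the reference value plus $17S\delta$, except that $w_2^{\max}=w_{n-1}^{\max}=9$.
\end{itemize}
The threshold is $f^*=f_0-\frac{34}{27}\delta^2\left(\sum_ka_k^2-\frac12\right)$.

Write $\phi(w)=w^{-1/2}$, and let $w$ be a feasible profile within $O^*(\delta)$ of the reference profile. Let $l_k$ and $r_k$ be its first and last values in block $k$. Then $r_k-l_k=17\delta a_k\xi_k$ with $|\xi_k|\le1$, and $w$ is affine on the block up to $O(\delta^3)$. Since $\phi''(9)=1/324$ and $\sum_{j=0}^{17}j(17-j)=816$, the cost of the block is
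\[
9\phi(l_k)+9\phi(r_k)-\tfrac{34}{27}\delta^2a_k^2\xi_k^2+O^*(\delta^3).
\]
Let $y_k$ be the first value in dip $k$. Put $u_k=y_k+8\phi(y_k)$ for $0<k<m$, and $u_0=u_m=9$. The jerk constraints in the dips and the two special speed limits give
\begin{equation}\label{eq:lr}
l_k\le u_{k-1}+O(\delta^3),\qquad r_k\le u_k+O(\delta^3).
\end{equation}
If $y_k=1+x$, then $u_k=9-3x+3x^2+O(|x|^3)$, and therefore
\[
18\phi(u_k)=6+x-\tfrac34x^2+O(|x|^3),\qquad 2\phi(y_k)=2-x+\tfrac34x^2+O(|x|^3).
\]
These two quantities add up to $8+O^*(\delta^3)$. Summing over blocks and dips,
\begin{equation}\label{eq:fexp}
\begin{split}
f(w)={}&f_0-\tfrac{34}{27}\delta^2\sum_ka_k^2\xi_k^2+9\sum_k\big[\phi(l_k)-\phi(u_{k-1})\big]\\
&+9\sum_k\big[\phi(r_k)-\phi(u_k)\big]+O^*(\delta^3).
\end{split}
\end{equation}

Suppose that $\sigma$ is balanced. Take $w$ affine on each block, with $\xi=\sigma$, $l_1=9$ and $l_{k+1}=r_k$. Then $r_m=9$. Take $w$ constant on each dip, with $y_k$ near $1$ and $u_k=r_k$, so that $|y_k-1|\le6S\delta$. This profile is feasible, all brackets in~\eqref{eq:fexp} vanish, and $f(w)\le f^*-\delta^2/2$.

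Conversely, let $w$ be feasible with $f(w)\le f^*$. By the speed limits, each term of $f(w)$ is at least the corresponding term of $f_0$ minus $O^*(\delta)$. Since $f(w)\le f_0$, the profile $w$ is within $O^*(\delta)$ of the reference profile, and~\eqref{eq:fexp} applies. By~\eqref{eq:lr}, every bracket is at least $-O(\delta^3)$. It follows that
\[
\sum_ka_k^2(1-\xi_k^2)\le\tfrac12+O^*(\delta),
\]
and that every bracket is $O^*(\delta^2)$. The latter fact gives $\sum_k(r_k-l_k)=u_m-u_0+O^*(\delta^2)$, that is, $\sum_ka_k\xi_k=O^*(\delta)$. By Observation~\ref{obs:round}, the $\xi_k$ are nonzero and their signs are balanced.
\end{proof}

\section{Hardness for two axes with constant bounds}\label{sec:cont}

The path will be the graph of a function, so that $q_1=s$. Only two bounds will matter: a very small one on the acceleration of the first axis, and $J_2=1$. The path contains one \emph{cell} for each $a_k$. In the middle of a cell the jerk bound is active, and spending more time there allows higher speeds on the long stretches at either side. We tune the cell so that these two effects cancel to first order. What remains is a concave function of the extra time.

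\subsection{A single cell}

Let
\[
\lambda=S^5,\qquad p=\frac{\lambda}{\lambda+1},\qquad \Psi(s)=\frac{s^3}6+\Big(p-\frac12\Big)s .
\]
Let $\psi$ be the odd $C^2$ function that equals $\Psi$ on $[-1,1]$ and satisfies
\[
\psi'''=-\tfrac{2p+17}{50}\ \text{ on }(2,7),\qquad \psi'''=\tfrac{2p+7}{50}\ \text{ on }(7,12),\qquad \psi'''=0\ \text{ on }(1,2)\cup(12,\infty).
\]
Integrating from $\psi'(1)=p$ and $\psi''(1)=1$, we find $\psi'(12)=\psi''(12)=0$. So $\psi'=0$ for $|s|\ge12$. Also, $|\psi'''|<1/2$ for $|s|>1$.

Fix $\eta\in[\delta,S\delta]$ and put $\Lambda=\lambda+\eta\lambda^2/2$, so that $1+2\eta\Lambda=(1+\eta\lambda)^2$. The \emph{standard cell} is the graph of $\psi$ over $|s|\le1+\Lambda$, and its \emph{core} is the part $|s|\le1$. A \emph{crossing} is a motion $s(t)$ through the cell such that, with $z=\psi(s)$,
\[
|\ddot s|\le\eta,\qquad |\dddot z|\le1,\qquad \dot s=1+O^*(\delta).
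\]
We choose the time origin so that $s(\pm\theta)=\pm1$, and we attach the following quantities to a crossing.
\begin{itemize}
\item $E$ is its duration minus $2\lambda+2$, and $v_-,v_+$ are its initial and final speeds.
\item $y=\theta-1$ and $x_\pm=\dot s(\pm\theta)-1$. All three are $O^*(\delta)$.
\item For $0\le r\le\Lambda$, the loss of squared speed relative to full acceleration away from the core is
\[
b_\pm(r)=(1+x_\pm)^2+2\eta r-w(\pm(1+r)).
\]
We have $b_\pm(0)=0$ and $0\le b_\pm'\le4\eta$. We put $B=\frac12\int_0^\Lambda(b_++b_-)\,dr$.
\item $\zeta$ is the cubic with $\dddot\zeta=1$, $\zeta(-\theta)=z(-\theta)$ and $\dot\zeta(\pm\theta)=\dot z(\pm\theta)$. The function $e=\dot z-\dot\zeta$ is concave and vanishes at $\pm\theta$. We denote by $\rho\ge0$ its mean on $[-\theta,\theta]$.
\end{itemize}
The definition of $b_\pm$ gives
\begin{equation}\label{eq:vend}
v_\pm=1+\eta\lambda+x_\pm+O(b_\pm(\Lambda))+O^*(\delta^2).
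\end{equation}

\begin{lem}\label{lem:id}
Every crossing satisfies
\begin{align}
\frac{x_++x_-}2&=\frac y\lambda+y^2-\frac\rho p+O^*(\delta^3),\label{eq:xbar}\\
E&=2\lambda(\eta y-y^2)+\big(1+O^*(\delta)\big)\Big(\frac{2\lambda\rho}p+B\Big)+Z+O^*(\delta^3),\label{eq:E}
\end{align}
where $0\le Z\le2\lambda(x_+^2+x_-^2)$.
\end{lem}
\begin{proof}
On $[-\theta,\theta]$, the mean of $\dot z$ is $\Psi(1)/\theta=(p-\frac13)/\theta$. The mean of $\dot\zeta$ is the average of its end values $p(1+x_\pm)$, minus $\theta^2/3$. Hence
\[
p\Big(1+\frac{x_++x_-}2\Big)+\rho=\frac{p-\frac13}{\theta}+\frac{\theta^2}3=p+(1-p)y+py^2+O(|y|^3).
\]
Since $(1-p)/p=1/\lambda$, this is~\eqref{eq:xbar}.

By the mean value theorem, the times spent on the two sides of the core are $R(x_\pm)+(\frac12+O^*(\delta))\int_0^\Lambda b_\pm\,dr$, where
\[
R(x)=\int_0^\Lambda\frac{dr}{\sqrt{(1+x)^2+2\eta r}}=\frac{\sqrt{(1+x)^2+2\eta\Lambda}-1-x}{\eta}.
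\]
Put $\tilde\lambda=\lambda/(1+\eta\lambda)$. Then $R(0)=\lambda$, $R'(0)=-\tilde\lambda$, and $0\le R''(x)\le3\lambda$ for $x=O^*(\delta)$. Therefore
\[
E=2y-\tilde\lambda(x_++x_-)+Z+(1+O^*(\delta))B,
\]
with $Z$ as stated. We obtain~\eqref{eq:E} by inserting~\eqref{eq:xbar} and using $1/\tilde\lambda-1/\lambda=\eta$ and $\tilde\lambda=\lambda(1+O^*(\delta))$.
\end{proof}

The acceleration bound in the core limits $y$. To find the limit, put $\beta=2p-1$ and
\[
G(t)=-\Big(\frac{pt}{\Psi'(t)}\Big)''=\frac{4pt(3\beta-t^2)}{(\beta+t^2)^3}.
\]
The function $G$ is odd, $G(1)=1+O(1/\lambda)$, and $G'$ has the sign of $t^4-6\beta t^2+\beta^2$. So the maximum of $|G|$ on $[-\frac32,\frac32]$ is attained at $t_0=(\sqrt2-1)\sqrt\beta<\frac12$. We set
\[
Y=\frac1{G(t_0)}=(6-4\sqrt2)\frac{\beta^{3/2}}p\in\Big(\frac13,\frac12\Big).
\]

\begin{lem}\label{lem:cubic}
Let $x,y=O^*(\delta)$ and $\theta=1+y$. Let $\zeta$ be any cubic with
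\[
\dddot\zeta=1,\qquad\zeta(\pm\theta)=\Psi(\pm1)+O^*(\delta^2),\qquad\dot\zeta(\theta)-\dot\zeta(-\theta)=2px,
\]
and let $u=\Psi^{-1}\circ\zeta$. Then $u(t)-t=O^*(\delta)$ in $C^3[-\theta,\theta]$, and
\[
\ddot u(t)=yG(t)+xH(t)+O^*(\delta^2),
\]
where $H$ is even and $H=O(1)$.
\end{lem}
\begin{proof}
The polynomial $P=\zeta-\Psi$ has degree at most two. By the assumptions, its coefficients are within $O^*(\delta^2)$ of those of $-pyt+px(t^2-1)/2$. Since $\Psi'\ge1/3$, the function $u=\Psi^{-1}(\Psi+P)$ is smooth in $t$ and in the coefficients of $P$, with bounds that do not depend on $\lambda$. So $u=t+P/\Psi'+O^*(\delta^2)$ in $C^3$. Now differentiate twice, and note that $\Psi'$ is even.
\end{proof}

\subsection{Lower and upper bounds for the crossing time}

We first show that every fast crossing is essentially described by $y$.

\begin{lem}\label{lem:lower}
Every crossing has $E\ge-O^*(\delta^2)$. If $E\le O^*(\delta^2)$, then
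\begin{align}
v_-+v_+&=2(1+\eta\lambda)+2y/\lambda+O^*(\delta^{3/2}),\label{eq:wire}\\
|y|&\le Y\eta+O^*(\delta^2),\label{eq:range}\\
E&\ge\lambda(\eta^2-y^2)-O(\eta^2).\label{eq:lower}
\end{align}
\end{lem}
\begin{proof}
Since $\rho,B,Z\ge0$, the first claim follows from~\eqref{eq:E}. If $E\le O^*(\delta^2)$, the same formula gives $\rho,B=O^*(\delta^2)$. From $b_\pm(0)=0$ and $0\le b_\pm'\le4\eta$ we get $\int_0^\Lambda b_\pm\,dr\ge b_\pm(\Lambda)^2/(8\eta)$. Hence $b_\pm(\Lambda)=O^*(\delta^{3/2})$, and~\eqref{eq:wire} follows from~\eqref{eq:vend} and~\eqref{eq:xbar}.

By concavity, $0\le e\le2\rho$ on $[-\theta,\theta]$, $\dot e(\pm t_0)=O(\rho)$, and $\dot e(\theta)\le0\le\dot e(-\theta)$. In particular, $z-\zeta$ and $\dot z-\dot\zeta$ are $O(\rho)$, and Lemma~\ref{lem:cubic} applies with $x=(x_+-x_-)/2$. In the core we have $s=\Psi^{-1}(z)$ and
\[
\ddot s=\frac{\ddot z}{\Psi'(s)}-\frac{\Psi''(s)\,\dot z^2}{\Psi'(s)^3}.
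\]
The same formula links $u$ and $\zeta$, so that $\ddot s=\ddot u+\dot e/\Psi'(s)+O(\rho)$. Taking odd parts at $t_0$,
\[
yG(t_0)=\tfrac12\big(\ddot s(t_0)-\ddot s(-t_0)\big)+O^*(\delta^2),
\]
which proves~\eqref{eq:range}. Let $\alpha_\pm=\pm\ddot s(\pm\theta)$. Taking odd parts at $\theta$, and using the signs of $\dot e(\pm\theta)$,
\begin{equation}\label{eq:alpha}
\tfrac12(\alpha_++\alpha_-)\le yG(\theta)+O^*(\delta^2)=y+O(\eta/\lambda).
\end{equation}

For $1<|s|<2$ we have $\dddot z=\psi'\dddot s+3\psi''\dot s\ddot s$, with $\psi'\ge p$ and $|\psi''|=1$. The bound $\dddot z\le1$ then gives $w''\le M$ there, where $M=2+O(1/\lambda)$. Thus $b_\pm''\ge-M$ on $[0,1]$, while $b_\pm'(0)=2(\eta-\alpha_\pm)$ and $b_\pm'\ge0$. Consequently, for $r\ge1$,
\[
b_\pm(r)\ge\frac{b_\pm'(0)^2}{2M}=(\eta-\alpha_\pm)^2-O(\eta^2/\lambda).
\]
By convexity of the square,~\eqref{eq:alpha}, and $|y|\le\eta/2$, we obtain $B\ge\lambda(\eta-y)^2-O(\eta^2)$. Since $2(\eta y-y^2)+(\eta-y)^2=\eta^2-y^2$, inequality~\eqref{eq:lower} follows from~\eqref{eq:E}.
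\end{proof}

The next lemma shows that these bounds are nearly attained. Let $\kappa=S/\lambda=S^{-4}$.

\begin{lem}\label{lem:upper}
There is an absolute constant $C$ with the following property. If $|x|\le\kappa\eta$ and $|y|\le(1-C\kappa)Y\eta$, then there is a crossing with this value of $y$ such that
\[
E\le\lambda(\eta^2-y^2)+O(\lambda\kappa\eta^2),\qquad v_\pm=1+\eta\lambda+y/\lambda\pm x+O^*(\delta^2).
\]
Moreover, $|\dddot s|\le2$, and $\ddot s=\pm\eta$ for $\pm s\ge2$.
\end{lem}
\begin{proof}
Take the cubic $\zeta$ of Lemma~\ref{lem:cubic} with $\zeta(\pm\theta)=\Psi(\pm1)$ exactly, and let $s=u$ on $[-\theta,\theta]$. There $\dddot z=1$ and $\ddot s=yG(t)+O(\kappa\eta)$. So $|\ddot s|\le\eta$ if $C$ is large, and $\alpha_\pm=\pm\ddot s(\pm\theta)=y+O(\kappa\eta)$.

On each side of the core, continue $w$ as a $C^1$ function, with $w''=2$ until $w'$ reaches $2\eta$ on the right or $-2\eta$ on the left, and with $w''=0$ afterwards. The arcs with $w''=2$ have lengths $\eta-\alpha_\pm$. On them $\dddot s=\dot s$ and $\dddot z=p+O^*(\delta)\in(0,1)$. Beyond them $\dddot s=0$ and $|\dddot z|\le\frac12+O^*(\delta)$. So we have a crossing.

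For this crossing $\rho=0$ and $b_\pm\le(\eta-\alpha_\pm)^2$, whence $B\le\lambda(\eta-y)^2+O(\lambda\kappa\eta^2)$. By~\eqref{eq:xbar}, $x_\pm=y/\lambda\pm x+O^*(\delta^2)$, whence $Z=O(\lambda\kappa^2\eta^2)$. The claims follow from~\eqref{eq:E} and~\eqref{eq:vend}.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{prop:cont}
It is NP-hard to decide whether an instance of Problem~\ref{prob:cont} with $d=2$ has a feasible motion whose duration is at most a given rational number.
\end{prop}
\begin{proof}
\emph{The instance.} Let $\eta_k=\delta a_k$ and $c_k=1/(1+\lambda\eta_k)$. Cell $k$ is the standard cell with $\eta=\eta_k$, stretched by $a_kc_k^2$ horizontally and by $(a_kc_k)^3$ vertically. The path $\gamma(s)=(s,\gamma_2(s))$ consists of a horizontal segment of length $1/(2\delta)$, then translates of cells $1,\dots,m$, and then another horizontal segment of length $1/(2\delta)$. It is a $C^2$ cubic spline with $O(m)$ pieces. The bounds are
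\[
A_1=\delta,\qquad J_2=1,\qquad V_1=V_2=A_2=J_1=\lambda .
\]
In cell $k$, we measure time in units of $a_kc_k$. The bounds $A_1$ and $J_2$ then become $|\ddot s|\le\eta_k$ and $|\dddot z|\le1$ in the standard cell, and true speeds are $c_k$ times standard speeds. The standard speed $1+\lambda\eta_k$ thus corresponds to the true speed $1$.

Compute a rational number $K$ with $Y^2/4\le K-(1-Y^2)\sum_ka_k^3\le Y^2/2$. The threshold is
\[
T^*=T_0+\lambda\delta^2K,\qquad\text{where}\quad T_0=\frac2\delta+(2\lambda+2)\sum_ka_kc_k .
\]
All these data can be computed in polynomial time.

\emph{A fast motion gives balanced signs.} Consider a feasible motion with $T\le T^*$. Let $v_0,\dots,v_m$ be its speeds at the ends of the cells, and let $1/\delta+D_0$ and $1/\delta+D_m$ be the times spent on the two segments. On the first segment, $b(s)=2\delta s-w(s)$ increases from $0$ to $1-v_0^2$ with slope at most $4\delta$, and $w^{-1/2}\ge(2\delta s)^{-1/2}+b/2$. Integrating, and arguing in the same way on the last segment,
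\begin{equation}\label{eq:ends}
D_0\ge\frac{(1-v_0^2)^2}{16\delta},\qquad D_m\ge\frac{(1-v_m^2)^2}{16\delta}.
\end{equation}
The cells have total length $L=(2\lambda+2)\sum_ka_kc_k+O^*(\delta)$. On them $w\le1+2\delta L$, so they take time at least $L-O^*(\delta)$. Hence $D_0=O^*(\delta)$, and $v_0=1+O^*(\delta)$ by~\eqref{eq:ends}. Since $|w'|\le2\delta$, the speed is $1+O^*(\delta)$ on all cells. The motion therefore induces a crossing of each cell $k$, with quantities $E_k$ and $y_k$, and
\[
D_0+D_m+\sum_ka_kc_kE_k=T-T_0\le\lambda\delta^2K.
\]
Each term on the left is at least $-O^*(\delta^2)$, so each is $O^*(\delta^2)$. Now~\eqref{eq:ends} gives $v_0,v_m=1+O^*(\delta^{3/2})$, and all of Lemma~\ref{lem:lower} applies to every cell.

Define $\xi_k$ by $y_k=(-1)^kY\eta_k\xi_k$. By~\eqref{eq:range}, $|\xi_k|\le1+O^*(\delta)$. By~\eqref{eq:wire},
\[
(v_{k-1}-1)+(v_k-1)=2y_k/\lambda+O^*(\delta^{3/2}).
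\]
The alternating sum of the left-hand sides telescopes, and gives $\sum_ka_k\xi_k=O^*(\delta^{1/2})$. By~\eqref{eq:lower},
\[
\sum_ka_k^3(1-Y^2\xi_k^2)\le K+O(S^3/\lambda),\qquad\text{so}\qquad\sum_ka_k^3(1-\xi_k^2)\le\tfrac12+O(S^{-2}).
\]
Together with $|\xi_k|\le1+O^*(\delta)$, this yields $\sum_ka_k\big|1-|\xi_k|\big|\le2/3$. By Observation~\ref{obs:round}, the $\xi_k$ are nonzero and their signs are balanced.

\emph{Balanced signs give a fast motion.} Let $\sigma$ be balanced. Put
\[
y_k=(-1)^k(1-C\kappa)Y\eta_k\sigma_k,\qquad d_0=0,\qquad d_k=2y_k/\lambda-d_{k-1}.
\]
Then $|d_k|\le\kappa\delta$ and $d_m=0$. In cell $k$, use the crossing of Lemma~\ref{lem:upper} with $y=y_k$ and $x=(d_k-d_{k-1})/2$. Its true end speeds are $1+d_{k-1}$ and $1+d_k$, up to $O^*(\delta^2)$. On the two segments, use full acceleration and full deceleration.

Near each of the $m+1$ junctions, $w$ is affine with slope $2\delta$ on the left and $-2\delta$ on the right, and it has a jump of size $O^*(\delta^2)$. Replace $w$ there by the minimum of the two affine functions, and round the corner with a parabola with $w''=-2$. This changes $w$ by $O^*(\delta^2)$ on an interval of length $O^*(\delta)$, on which the path is horizontal. The travel time changes by $O^*(\delta^3)$.

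The resulting motion respects $A_1$ and $J_2$. It respects the other bounds because $\dot q_1$, $\dddot q_1$, $\dot q_2$ and $\ddot q_2$ are $O(S^2)$. Finally,
\[
T-T_0\le\lambda\delta^2\Big[(1-Y^2)\sum_ka_k^3+O(\kappa S^3)\Big].
\]
Since $\kappa S^3=1/S$, we get $T\le T^*-\delta^2$.
\end{proof}

The result also holds if one requires $\ddot s(0)=\ddot s(T)=0$. Indeed, the lower bound does not use $J_1$. With $J_1=\delta^{-2}$, the acceleration can be switched on and off in time $\delta^3$, which is absorbed by the error terms.

In both reductions, a positive instance beats the threshold by at least $\delta^2/2$. Therefore, unless P${}={}$NP, none of our three problems can be solved to relative accuracy $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.

\section{Nonexistence of exact convex reformulations}

NP-hardness excludes only reformulations that can be solved efficiently, and only if P${}\neq{}$NP. The constructions give more. We call a convex problem, possibly of infinite dimension, an \emph{exact reformulation} of an instance if a continuous map sends its optimal set onto the set of optimal profiles. Profiles carry the uniform norm. This notion includes continuous changes of variables, and relaxations that are exact in the sense of~\cite{CL}.

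\begin{cor}\label{cor:noconvex}
The following hold for Problem~\ref{prob:cont} with $d=2$, and for Problem~\ref{prob:veh}.
\begin{enumerate}
\item For each even $m$, there is an instance with $O(m)$ spline pieces, or grid points, that has $\binom m{m/2}$ local minimizers in different connected components of one sublevel set.
\item There is an instance whose set of optimal profiles is disconnected. It has no exact convex reformulation.
\end{enumerate}
\end{cor}
\begin{proof}
In either reduction, let $X$ be the set of feasible profiles that meet the threshold. On $X$ the numbers $\xi_k$ are continuous functions of the profile, and they never vanish. So $X$ splits into relatively open and closed sets $X_\sigma$, according to their signs. We proved that $X_\sigma$ is nonempty exactly when $\sigma$ is balanced. The travel time attains its minimum on each nonempty $X_\sigma$ by compactness. For Problem~\ref{prob:cont} this follows from the Arzel\`a--Ascoli theorem, since $|\dddot s|\le J_1$. Each such minimizer is a local minimizer of the whole problem. Taking all $a_k$ equal proves the first claim.

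For the second claim, take $a$ proportional to $(3,1,2,1,3)$. A balanced $\sigma$ exists, so there is an optimal profile, and all optimal profiles lie in $X$. The instance is symmetric, so the mirror image of an optimal profile is optimal. In Section~\ref{sec:veh}, mirroring changes the sign of $\xi_3$. In Section~\ref{sec:cont}, it replaces $\xi_k$ by $\xi_{6-k}$, and no balanced $\sigma$ is invariant under this map because $\pm6\pm2\pm2\neq0$. In both cases the optimal set meets two different sets $X_\sigma$, and is disconnected. On the other hand, the optimal set of a convex problem is convex, so its continuous images are connected.
\end{proof}

\section{An approximation scheme for the discretized problem}

We turn to Problem~\ref{prob:disc}, and use dynamic programming with state $(w_i,w_{i+1})$. States cannot simply be rounded to a small relative error in each coordinate, since such an error can be much larger than the jerk constraints allow. We will instead control the relative error of a longer list of linear forms.

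\subsection{Propagation of errors}

We start with three normalizations. First, we delete the terms in $w_1$ and $w_n$ from all forms. The values of these two variables then play no role, and we treat them as ordinary variables with $h_1=h_n=0$ and $w_1^{\max}=w_n^{\max}=1$. Second, we add to $\mathcal J_i$ the form $w_{i+1}/(w_{i+1}^{\max}(1+w_i^{\max}))$, whose constraint is implied by the speed limits.

Third, we compute a rational $\omega>0$ of polynomial size such that the constant profile $\omega$ is feasible. Every profile that is at least as good satisfies $w_i\ge\omega\,(h_i/\sum_jh_j)^2$. Hence there is an optimal solution $w^\star$, with $w_1^\star=w_n^\star=1$, and we can compute a rational $\tau\in(0,1]$ of polynomial size such that
\[
\tau\le w_i^\star\quad\text{and}\quad\tau\sqrt{w_i^\star}\le1\qquad\text{for all }i.
\]

Fix $i\in\{2,\dots,n-1\}$. For a form $\ell$ in $(w_{i-1},w_i,w_{i+1})$, let $c(\ell)$ be the coefficient of $w_{i+1}$. Let $P_i\in\mathcal J_i$ maximize $|c|$. By the second normalization, $c(P_i)\ne0$. We eliminate $w_{i+1}$ from $\ell$ by setting
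\[
\ell^-=\ell-\frac{c(\ell)}{c(P_i)}P_i .
\]
We define backwards the sets $\mathcal L_i$ of forms in $(w_i,w_{i+1})$:
\begin{align*}
\mathcal L_{n-1}&=\{w_{n-1},w_n\}\cup\mathcal A_{n-1},\\
\mathcal L_{i-1}&=\{w_{i-1},w_i\}\cup\mathcal A_{i-1}\cup\{\ell^-:\ell\in\mathcal L_i\cup\mathcal J_i\}.
\end{align*}
Note that $|\mathcal L_{i-1}|\le|\mathcal L_i|+|\mathcal A_{i-1}|+|\mathcal J_i|+2$. Each form arises from an input form or a coordinate through at most $n$ linear maps $\ell\mapsto\ell^-$. So all the sets $\mathcal L_i$ can be computed in polynomial time.

Let $\nu(\ell)=\max\{|\ell(w^\star)|,\tau\}$. We say that a pair $(w_i,w_{i+1})$ is \emph{$\theta$-close} if
\begin{equation}\label{eq:close}
|\ell(w-w^\star)|\le\theta\,\nu(\ell)
\end{equation}
for all $\ell\in\mathcal L_i$. In particular, both coordinates then have relative error at most $\theta$.

\begin{lem}\label{lem:helly}
If $(w_{i-1},w_i)$ is $\theta$-close, then there is $w_{i+1}\in\Real$ such that~\eqref{eq:close} holds, with the same $\theta$, for all $\ell\in\mathcal L_i\cup\{P_i\}$.
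\end{lem}
\begin{proof}
Let $e=w-w^\star$. If $c(\ell)=0$, then $\ell=\ell^-\in\mathcal L_{i-1}$, and there is nothing to prove. Each other form confines $e_{i+1}$ to a closed interval of radius $\theta\nu(\ell)/|c(\ell)|$. It suffices to show that these intervals meet pairwise. The intervals of $\ell_1$ and $\ell_2$ meet if
\[
|D(e)|\le\theta\left(\frac{\nu(\ell_1)}{|c(\ell_1)|}+\frac{\nu(\ell_2)}{|c(\ell_2)|}\right),\qquad\text{where}\quad D=\frac{\ell_1}{c(\ell_1)}-\frac{\ell_2}{c(\ell_2)}.
\]
If $\ell_1,\ell_2\in\mathcal L_i$, then $D$ is a multiple of the coordinate $w_i$. Hence $|D(e)|\le\theta|D(w^\star)|$, and the triangle inequality concludes. If $\ell_2=P_i$, then $D=\ell_1^-/c(\ell_1)$ with $\ell_1^-\in\mathcal L_{i-1}$. In this case
\[
|\ell_1^-(e)|\le\theta\,\nu(\ell_1^-)\le\theta\left(\nu(\ell_1)+\frac{|c(\ell_1)|}{|c(P_i)|}\nu(P_i)\right),
\]
which is the required inequality.
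\end{proof}

\subsection{Solution algorithm}

Let $\varepsilon\in(0,1)$ be rational, and put $\mu=\varepsilon/(15n)$. Let $g$ be the inverse of an integer of polynomial size, such that every coefficient of every form in the sets $\mathcal L_i$ and $\mathcal J_i$ has absolute value at most $\mu\tau/g$.

A sequence $(w_1,\dots,w_{i+1})$ of positive multiples of $g$ is \emph{admissible} if it satisfies its speed limits and the constraints of $\mathcal A_j$ and $\mathcal J_j$ for $j\le i$, with all right-hand sides multiplied by $1+\varepsilon$. Its \emph{cost} is $\sum_{j\le i+1}h_j/\sqrt{w_j}$, with each term replaced by a rational upper estimate that is accurate within a factor $1+\mu$.

On admissible sequences, the forms of the sets $\mathcal L_i$ take values in an interval $[-U,U]$, where $U\ge2$ has polynomial size. We cut this interval into $O(\mu^{-1}\log(U/\tau))$ \emph{bins}, evenly on $[-\tau,\tau]$ and geometrically outside, so that any $x,x'$ in one bin satisfy
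\begin{equation}\label{eq:bin}
|x-x'|\le\mu\max\{|x|,\tau\}.
\end{equation}
Two admissible sequences of length $i+1$ are in the same \emph{class} if each $\ell\in\mathcal L_i$ puts them in the same bin. The classes are cut out by polynomially many lines in the plane $(w_i,w_{i+1})$. Since $k$ lines divide a plane into $O(k^2)$ faces, there are polynomially many classes. The algorithm is the following.

\begin{enumerate}
\item Let $W_1$ contain only the sequence $(1)$.
\item For $i=1,\dots,n-1$: for each sequence in $W_i$ and each class, generate one admissible extension in that class, if there is one. Let $W_{i+1}$ contain one cheapest generated sequence from each class.
\item Take a cheapest sequence in $W_n$, divide it by $1+\varepsilon$, and reset $w_1=w_n=0$.
\end{enumerate}

\begin{prop}\label{prop:fptas}
The algorithm runs in time polynomial in the input length and $1/\varepsilon$. It returns a feasible solution $w$ of Problem~\ref{prob:disc} with $f(w)\le(1+\varepsilon)f(w^\star)$.
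\end{prop}
\begin{proof}
For a given sequence, the admissible values of $w_{i+1}$ are the multiples of $g$ in an interval. The extreme ones can be found by bisection, one constraint at a time. The classes cut this interval into polynomially many subintervals, with computable endpoints. All stored entries are multiples of $g$ bounded by $2w_i^{\max}$. So the running time is polynomial. Division by $1+\varepsilon$ turns an admissible sequence into a feasible one.

Let $\theta_i=3i\mu\le\varepsilon/5$. We claim that $W_{i+1}$ contains a sequence whose last pair is $\theta_i$-close, and whose cost is at most
\[
\frac{1+\mu}{\sqrt{1-\varepsilon/5}}\sum_{j\le i+1}\frac{h_j}{\sqrt{w_j^\star}}.
\]
We argue by induction. If $i=1$, extend the sequence $(1)$ by $w_2^\star$. If $i>1$, take the sequence of $W_i$ given by the claim, and extend it by Lemma~\ref{lem:helly}. Round the new entry to a nearest multiple of $g$. The resulting sequence $w$ satisfies~\eqref{eq:close} with $\theta=\theta_{i-1}+\mu$, for all $\ell\in\mathcal L_i$ and, if $i>1$, for $P_i$.

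We check that $w$ is admissible. We have $0<w_{i+1}\le(1+\theta)w_{i+1}^{\max}$. For $\ell\in\mathcal A_i$, we have $\ell(w)\le\ell(w^\star)+\theta\nu(\ell)\le1+\theta$. Each $Q\in\mathcal J_i$ equals $Q^-+tP_i$ with $|t|\le1$, by the choice of $P_i$. The feasibility of $w^\star$ then gives $\nu(P_i)\sqrt{w_i^\star}\le1$ and $\nu(Q^-)\sqrt{w_i^\star}\le2$. Since $Q^-\in\mathcal L_{i-1}$,
\[
|Q(w)|\sqrt{w_i}\le(1+3\theta)\sqrt{1+\theta}\le1+5\theta\le1+\varepsilon .
\]

So the algorithm generates an extension of the same sequence that lies in the class of $w$. By~\eqref{eq:bin}, every sequence in this class has a last pair that is $(\theta+2\mu)$-close, and $\theta+2\mu=\theta_i$. In particular, the last entry of the generated extension is at least $(1-\varepsilon/5)w_{i+1}^\star$, so its cost obeys the claimed bound. The sequence kept for this class costs no more. This proves the claim.

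For $i=n-1$, the claim shows that the output has value at most
\[
(1+\mu)\sqrt{\frac{1+\varepsilon}{1-\varepsilon/5}}\;f(w^\star)\le(1+\varepsilon)f(w^\star).
\]
\end{proof}

\section{Conclusions and future research}

We have shown that jerk bounds change the nature of speed planning. With two axes, or with bounds that depend on the position, the problem is NP-hard and has no exact convex reformulation. The hidden convexity conjectured in~\cite{CL} therefore cannot extend to these cases, whatever relaxation is used. The discretized problem can nevertheless be solved globally, to any relative accuracy $\varepsilon$, in time polynomial in the input length and $1/\varepsilon$.

Several questions remain. Our continuous-time instances have very different ratios of acceleration bound to jerk bound on the two axes, and we do not know the complexity for identical axes or for jerk bounds alone. We also do not know whether Problem~\ref{prob:cont} has a fully polynomial scheme. Finally, our scheme was designed for its guarantee and has not been tested numerically. It would be interesting to prune its states with the lower bounds given by the relaxation of~\cite{CL}.

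\end{document}
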